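# A Short Proof of Convergence Rates for Optimal Transport Map Estimation between General Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Li and Xue (2024) state non-asymptotic rates for the semi-dual plug-in estimator of an optimal transport (OT) map when the source measure is sub-Weibull or has polynomial tails. We give a short proof of these rates, with slightly better exponents. It uses no entropy bound for convex conjugates and no localization. We write the empirical objective as an average of Fenchel–Young gaps, test each gap at $2d$ nearby points per scale, and count. The theorem as printed is false in two regimes, and we give a counterexample and a repair for each. In high dimension, the entropy condition must say something about points near the sample. For very heavy sub-Weibull tails and extremely small failure probabilities, a remainder term is needed.

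## 1 Introduction

For probability measures $P$ and $Q$ on $\mathbb R^d$, the *Monge problem* asks for a map $T$ with $T_\#P=Q$ that minimizes $\int|x-T(x)|^2\,P(dx)$. If $P$ has a density and both measures have second moments, the solution is the gradient of a convex function $\varphi_0$ (Brenier, 1991). This potential minimizes the semi-dual functional
$$S(\varphi)=P\varphi+Q\varphi^*,\qquad \varphi^*(y)=\sup_{x\in\mathbb R^d}\{x\cdot y-\varphi(x)\}.$$
Given empirical measures $\mathbb P_n,\mathbb Q_N$ and a class $\mathcal F$ of candidates, the plug-in estimator and its loss are
$$\hat\varphi\in\arg\min_{\varphi\in\mathcal F}\ \mathbb P_n\varphi+\mathbb Q_N\varphi^*,\qquad \mathcal E=\|\nabla\hat\varphi-\nabla\varphi_0\|^2_{L^2(P)}.\tag{1.1}$$

Hütter and Rigollet (2021) analyzed (1.1) on compact supports in two steps. A stability inequality bounds $\mathcal E$ by $S(\hat\varphi)-S(\varphi_0)$. This excess risk is then bounded by two empirical processes, indexed by the candidates and by their conjugates. Chewi, Niles-Weed and Rigollet (2024, Chapter 3) give a concise account of this method.

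On unbounded supports the second process is the obstacle, because the conjugate of a candidate can be infinite. Divol, Niles-Weed and Pooladian (2025) work with strongly convex mixtures $t\varphi+(1-t)\bar\varphi$ and their conjugates. They assume a Poincaré inequality, which rules out heavy tails.

Ding, Li and Xue (2024), cited below as DLX, place only a tail condition on $P$ in their first main result, Theorem 3.5. That theorem is the subject of this paper. Their main text also describes an argument through the empirical process of the conjugates. The details are in a separate supplement, which we have not seen. Later work treats other estimators, based on sieved conjugates (Li et al., 2025) or on transport between estimated measures (Balakrishnan and Manole, 2025; Cazelles et al., 2026).

### Main Contributions

1. **A Proof without the Class of Conjugates:** A conjugate is a supremum, so any test point bounds it from below. Such lower bounds are all we use about $\hat\varphi^*$. Taylor's formula and an elementary counting lemma replace both the stability inequality and the empirical process of the conjugates. The only outside tools are Dudley's entropy bound and a moment bound for sums of i.i.d. real variables.

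2. **The Rates of DLX, Slightly Sharpened:** Theorem 3.4 yields both bounds of DLX, including their logarithmic exponents (Corollary 3.5). It needs no $\log\log$ factors, and $\varphi_0$ only has to be convex and smooth.

3. **Two Corrections to the Statement:** Let $\gamma\ge2$ be the entropy exponent. DLX bound the entropy only at points sampled from $P$. This suffices when $d\le2\gamma$, but their theorem is false when $d>2\gamma$. We prove it in every dimension when the same bound also holds at slightly displaced sample points. Separately, their sub-Weibull bound can fail when $\theta<2/5$ and the failure probability is exponentially small in a power of $n$. Theorem 3.4 has a remainder term that covers this case.

### Organization

Section 2 derives the basic inequality and states the two outside tools. Section 3 presents the rates and compares the hypotheses with those of DLX. Section 4 states the one-sided inequalities behind the proof, and Section 5 concludes. Appendix A contains the whole proof of the rates. Appendix B concerns only the comparison of hypotheses.

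### Notations

Write $|x|$ for the Euclidean norm, $\langle x\rangle=1+|x|$, $\log_+t=1\vee\log t$ and $Pf=\int f\,dP$. A function $\varphi$ is *$(\beta,a)$-smooth* if $\|\nabla^2\varphi(x)\|_{\rm op}\le\beta\langle x\rangle^a$ everywhere. It is *$(\alpha,a)$-convex* if $\nabla^2\varphi(x)\succeq\alpha\langle x\rangle^aI$ everywhere. Here $\alpha,\beta>0$ and $a\ge0$. The measure $P$ is *sub-Weibull* $(\theta,K)$ if $P(|X|\ge t)\le2e^{-(t/K)^\theta}$ for all $t>0$.

The samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_N\sim Q$ are each i.i.d., and may depend on each other. The covering number $\mathcal N(h,\mathcal G,L^2(\mu))$ allows arbitrary centers. The $\sigma_i$ are independent uniform signs.

Constants in $\lesssim$ may depend on $d$ and on the fixed parameters and moment bounds in the assumptions. They do not depend on $n$, $N$, $D$, $\delta_1$, $\delta_2$ or $\bar\varphi$.

## 2 Preliminaries

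### 2.1 The Fenchel–Young Gap

Let $T=\nabla\varphi_0$, with $\varphi_0$ convex and $Q=T_\#P$. We may write $Y_j=T(Z_j)$ with $Z_1,\dots,Z_N$ i.i.d. from $P$. Indeed, draw each $Z_j$ from the conditional law of $Z\sim P$ given $T(Z)=Y_j$. Let $\mathbb P'_N$ be the empirical measure of the $Z_j$, and define
$$\Delta_\varphi(z,x)=\varphi(z)-\varphi(x)+(x-z)\cdot T(z),$$
$$G_\varphi(z)=\sup_x\Delta_\varphi(z,x)=\varphi(z)+\varphi^*(T(z))-z\cdot T(z)\in[0,\infty].$$
Convexity gives $G_{\varphi_0}=0$, so $PG_\varphi=S(\varphi)-S(\varphi_0)$. The empirical version of this identity is
$$\mathbb P_n\varphi+\mathbb Q_N\varphi^*=\mathbb P'_NG_\varphi+(\mathbb P_n-\mathbb P'_N)\varphi+\frac1N\sum_jZ_j\cdot Y_j .$$
The last term does not involve $\varphi$. Hence every minimizer $\hat\varphi$ and every $\bar\varphi\in\mathcal F$ satisfy
$$\mathbb P'_NG_{\hat\varphi}\le\mathbb P'_NG_{\bar\varphi}+(\mathbb P_n-\mathbb P'_N)(\bar\varphi-\hat\varphi).\tag{2.1}$$

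The population identity, combined with Taylor's formula, is the known route to stability (Hütter and Rigollet, 2021, Proposition 10; Muzellec et al., 2021; Divol et al., 2025, Proposition 1). We apply the same idea on the sample. Balakrishnan and Manole (2025) use a related empirical identity for optimal couplings.

### 2.2 Two Standard Inequalities

Let $\mathcal G$ be a countable class with an integrable envelope, and let $t>0$ be allowed to depend on the sample. Symmetrization and Dudley's bound (Wainwright, 2019, Section 4.2 and Theorem 5.22) give, for either sign,
$$\mathbb E\sup_{f\in\mathcal G}\pm(\mathbb P_n-P)f\le C\,\mathbb E\Big[t+\frac1{\sqrt n}\int_t^\infty\sqrt{\log\mathcal N(u,\mathcal G,L^2(\mathbb P_n))}\,du\Big].\tag{2.2}$$
For $p\ge2$ and $F\in L^p(P)$, Latała (1997, Corollary 2) gives
$$\Big\|\sum_{i=1}^n\sigma_iF(X_i)\Big\|_p\le C\sup_{2\le t\le p}\ \frac pt\Big(\frac np\Big)^{1/t}\|F\|_{L^t(P)}.\tag{2.3}$$
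Both constants are universal.

## 3 Main Results

### 3.1 General Function Class

**Assumption 3.1 (Potentials).** We have $Q=(\nabla\varphi_0)_\#P$ with $\varphi_0$ convex. The functions in $\mathcal F\cup\{\varphi_0\}$ are $C^2$ and $(\beta,a)$-smooth. They vanish at $0$, and their gradients at $0$ are uniformly bounded.

Fix $\gamma\ge2$, $\gamma'\ge0$ and $D\ge1$, and put $H(h)=Dh^{-\gamma}\log_+(1/h)^{\gamma'}$. The entropy condition printed in DLX is
$$\mathbb E\log\mathcal N(h,\mathcal F,L^2(\mathbb P_n))\le H(h)\qquad\text{for all }h>0.\tag{3.1}$$
We use the following form of it.

**Assumption 3.2 (Function class).** There are $\rho\in(0,1]$ and $\eta\ge a+2$ with $P\langle\cdot\rangle^{2\eta}<\infty$ such that, for $\xi_n=\|\langle\cdot\rangle^\eta\|_{L^2(\mathbb P_n)}$,
$$\mathbb E\log\mathcal N(h\xi_n,\mathcal F\circ\tau,L^2(\mathbb P_n))\le H(h).$$
This holds for every sample size $n$, every $h>0$, and every continuous map $\tau$ with $|\tau(x)-x|\le\rho\langle x\rangle$.

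**Remark 3.3 (Comments to Assumption 3.2).** The factor $\xi_n\ge1$ is the usual normalization by an envelope, and only weakens the requirement. What is added to (3.1) is that the sample may be displaced by $\tau$. Section 3.2 shows that this costs nothing when $d\le2\gamma$, and that (3.1) alone is insufficient otherwise.

Put $\tilde n=n/D$ and $\tilde N=N/D$. We take $\tilde n,\tilde N\ge e$, since for smaller values only the trivial bound $\mathcal E\lesssim1$ is at stake. Define
$$r_n=\tilde n^{-1/\gamma}(\log\tilde n)^{1+\gamma'/2},\qquad L_1=\log(4\tilde n/\delta_1),\qquad L_2=\log(4\tilde N/\delta_2),$$
and define $r_N$ in the same way as $r_n$.

**Theorem 3.4.** Suppose Assumptions 3.1 and 3.2 hold. Let $\bar\varphi\in\mathcal F$ be $(\alpha,a)$-convex, let $\ell=S(\bar\varphi)-S(\varphi_0)$, and let $\delta_1,\delta_2\in(0,1)$. Each bound below holds for all minimizers in (1.1), with probability at least $1-\delta_1-\delta_2$.

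**(i).** If $P$ is sub-Weibull $(\theta,K)$ and $q=(a+2)/\theta$, then $\mathcal E\lesssim s\log_+(1/s)^{a/\theta}$, where
$$s=\ell+\tilde n^{-1/\gamma}L_1^{1+\gamma'/2}+\tilde N^{-1/\gamma}L_2^{1+\gamma'/2}+\frac{L_1^q}{\tilde n}+\frac{L_2^q}{\tilde N}.$$

**(ii).** If $\mathbb E_P|X|^m<\infty$ with $m>2a+4$, then $\mathcal E\lesssim s^{\frac{m-2a-2}{m-a-2}}$, where
$$s=\ell+r_n+r_N+n^{-1/2}\delta_1^{-(a+2)/m}+N^{-1/2}\delta_2^{-(a+2)/m}.$$

The conclusions of Theorem 3.5 of DLX follow by comparing exponents.

**Corollary 3.5 (The bounds of DLX).** Work in the setting of Theorem 3.4.

**(i).** Let $P$ be sub-Weibull $(\theta,K)$, and put $b=\frac{\gamma'\vee1}2+\frac{a(a+1)}\theta$. If $\theta<2/5$, assume also that $\log(1/\delta_1)\lesssim\tilde n^{\theta/(2a+4)}$ and $\log(1/\delta_2)\lesssim\tilde N^{\theta/(2a+4)}$. With probability at least $1-\delta_1-\delta_2$,
$$\mathcal E\lesssim\ell\log_+(1/\ell)^{\frac{a(a+1)}\theta}+\tilde n^{-1/\gamma}L_1^{a+2+b}+\tilde N^{-1/\gamma}L_2^{\frac{a+2}{a+1}+b}.\tag{3.2}$$

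**(ii).** Let $\mathbb E_P|X|^m<\infty$ with $m>(1+k)(2a+4)$ and $k>0$. Put $\kappa=\frac{m-2(a+1)}{m+(a+1)(a-2)}$ and $M=\tilde n\wedge\tilde N$. With probability at least $1-n^{-k}-N^{-k}$,
$$\mathcal E\lesssim\ell^\kappa+M^{-\left(\frac1\gamma\wedge\frac{m-(1+k)(2a+4)}{2m}\right)\kappa}(\log M)^{\frac{\gamma'+2}2\kappa}.\tag{3.3}$$

**Remark 3.6 (Comments to Theorem 3.4).** The candidates need not be convex, and their conjugates may be infinite. Strong convexity is used once, to bound the single function $G_{\bar\varphi}$. For $a>0$, the exponents $a/\theta$ and $\frac{m-2a-2}{m-a-2}$ improve on $a(a+1)/\theta$ and $\kappa$.

### 3.2 Comparison with the Printed Hypotheses

**Proposition 3.7 (Sufficient conditions).** Suppose Assumption 3.1 holds and $\mathbb E_P|X|^m<\infty$ for some $m>2a+4$. Then Assumption 3.2 holds, with $D$ multiplied by a constant, in each of the following cases.

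**(i).** The bound (3.1) holds for every empirical measure, and not only for those sampled from $P$.

**(ii).** The entropy of $\mathcal F$ in the norm $\sup_x|f(x)|\langle x\rangle^{-\eta}$ is at most $H$, for some $\eta\ge a+2$ with $P\langle\cdot\rangle^{2\eta}<\infty$. This is the type of condition used by Divol et al. (2025).

**(iii).** $d\le2\gamma$.

**Proposition 3.8 (Counterexamples).** There are examples of the following two kinds. Each satisfies all printed hypotheses of Theorem 3.5 of DLX, with $P=Q$ absolutely continuous, $a=\gamma'=\ell=0$, and independent samples of size $n=N$.

**(i).** Let $d>2\gamma$ and $2/d<t<1/\gamma$. There are a fixed compactly supported $P$, a fixed class $\mathcal F$ and $c>0$ such that, for all large $n$, every minimizer has $\mathcal E\ge cn^{-t}$ with probability at least $c$. Thus (3.2) fails for small fixed $\delta_1,\delta_2$, and (3.3) fails for large $m$.

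**(ii).** Let $\theta<2/5$, $d=1$ and $\gamma=2$. There are a sub-Weibull $(\theta,1)$ measure and a class of two functions for which (3.2) fails for suitable $\delta_1=\delta_2$ with $\log(1/\delta_1)\asymp n^{\theta/2}$.

In both cases the failure is by a power of $n$, so suppressed logarithmic factors cannot absorb it. Table 1 summarizes the role of the entropy condition.

| Dimension | Entropy condition | Bounds (3.2) and (3.3) |
|---|---|---|
| $d\le2\gamma$ | (3.1), as printed | proved |
| $d>2\gamma$ | (3.1), as printed | false in general |
| any $d$ | Assumption 3.2 | proved |

*Table 1: Status of Theorem 3.5 of DLX. For $\theta<2/5$, the range of $\delta_1,\delta_2$ is that of Corollary 3.5.*

**Remark 3.9 (Comments to Propositions 3.7 and 3.8).** Under (3.1) alone, Theorem 3.4 applies with $\gamma$ replaced by $\gamma\vee(d/2)$. For sub-Weibull $P$ and $d>2\gamma$, this gives the rate $(n\wedge N)^{-2/d}$ up to logarithms. By Proposition 3.8(i), that exponent cannot be improved.

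## 4 One-sided Inequalities

Inequality (2.1) controls the gap on the sample, whereas the loss is an integral against $P$. We need to pass from one to the other in only one direction, and we can afford to lose a constant factor.

### 4.1 A Counting Lemma

**Lemma 4.1.** Let $Z_1,\dots,Z_{2N}$ be i.i.d. from $P$, and let $u>0$ be a symmetric function of them. For any countable class $\mathcal G$ of measurable functions and any $\lambda>0$,
$$\mathbb E\sup_{f\in\mathcal G}\big\{P(f>3\lambda)-2\,\mathbb P'_N(f>\lambda)\big\}\le\frac{4\,\mathbb Eu^2}{\lambda^2}+\frac3N\,\mathbb E\log\mathcal N(u,\mathcal G,L^2(\mathbb P'_{2N})).$$

This is an $L^2$ version of the relative-deviation margin bounds of learning theory (Bartlett, 1998; Cortes, Mohri and Suresh, 2020). Its proof is the ghost-sample argument of Vapnik and Chervonenkis. Integrating such bounds over levels is also a known device (see Cortes, Greenberg and Mohri, 2013).

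### 4.2 From the Empirical Gap to the Loss

Define the weighted loss and the local gap by
$$w_\varphi(z)=\frac{|\nabla\varphi(z)-T(z)|^2}{\langle z\rangle^a},\qquad g_\varphi(z)=\sup_{|x-z|\le\langle z\rangle}\Delta_\varphi(z,x).$$
Then $0\le g_\varphi\le G_\varphi$, and $g_\varphi$ is always finite.

**Proposition 4.2.** Under Assumptions 3.1 and 3.2, there is a constant $c>0$ such that
$$\mathbb E\sup_{\varphi\in\mathcal F}\big\{c\,Pw_\varphi-\mathbb P'_Ng_\varphi\big\}\lesssim r_N .$$

**Remark 4.3 (Comments to Proposition 4.2).** Take $a=0$ for illustration. If the gradient error at $z$ is much larger than $\sqrt\lambda$, some coordinate step of length $\sqrt\lambda$ reveals a gap of at least $3\lambda$. The $2d$ possible steps do not depend on $\varphi$. Each resulting test function is therefore affine in $\varphi$, and inherits its entropy directly from $\mathcal F$.

## 5 Conclusion

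The rates for a general function class follow from the basic inequality (2.1) and Proposition 4.2, together with standard concentration. The proof also shows what the entropy condition must control, namely the candidates near the sample points. We make no claim about the Donsker-class or sieve theorems of DLX.

## Appendix A: Proof of the Rates

Integrating the Hessian bound gives a constant $B$ such that
$$|\nabla\varphi(x)|\le B\langle x\rangle^{a+1},\qquad|\varphi(x)|\le B\langle x\rangle^{a+2}\qquad(\varphi\in\mathcal F\cup\{\varphi_0\}).\tag{A.1}$$
Hence $w_\varphi\le4B^2\langle\cdot\rangle^{a+2}$, $g_\varphi\lesssim\langle\cdot\rangle^{a+2}$ and $\mathcal E\lesssim1$.

Put $\varepsilon_n=r_n/\log\tilde n$, so that $\varepsilon_n\ge\tilde n^{-1/2}$. For $h\ge\varepsilon_n$ we have $\log_+(1/h)\le\log\tilde n$. Since $\gamma\ge2$,
$$H(h)/n\le(\varepsilon_n/h)^\gamma\le(\varepsilon_n/h)^2\qquad(h\ge\varepsilon_n).\tag{A.2}$$
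The same holds with $N$ in place of $n$.

The class $\mathcal F$ has a countable subset that is dense for locally uniform convergence of functions and gradients. By dominated convergence, restricting to it does not change the suprema in Proposition 4.2 or in Step 1 below. We therefore take $\mathcal F$ countable when bounding them.

### A.1 Proof of Lemma 4.1

By Jensen's inequality, we may replace $P$ by the empirical measure of $Z_{N+1},\dots,Z_{2N}$. Condition on the unordered pairs $\{Z_j,Z_{N+j}\}$, so that only their independent uniform orderings remain random. Fix a minimal $u$-cover $\mathcal C$ of $\mathcal G$ in $L^2(\mathbb P'_{2N})$.

Let $f'\in\mathcal C$ be within $u$ of $f$. At most $2Nu^2/\lambda^2$ sample points have $|f-f'|>\lambda$. At all other points, $\mathbf 1\{f>3\lambda\}\le\mathbf 1\{f'>2\lambda\}\le\mathbf 1\{f>\lambda\}$. So the supremum is at most
$$\frac{4u^2}{\lambda^2}+\frac1N\max_{f'\in\mathcal C}J_{f'},\qquad J_{f'}=\sum_{j=1}^N\big(\mathbf 1\{f'(Z_{N+j})>2\lambda\}-2\cdot\mathbf 1\{f'(Z_j)>2\lambda\}\big).$$
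The summands of $J_{f'}$ are conditionally independent. Each is identically $0$, identically $-1$, or uniform on $\{1,-2\}$. Since $\frac12(\frac32+\frac49)<1$, the conditional mean of $(3/2)^{J_{f'}}$ is at most $1$. By Jensen's inequality, the conditional mean of $\max_{f'}J_{f'}$ is at most $\log_{3/2}|\mathcal C|\le3\log|\mathcal C|$. ∎

### A.2 Proof of Proposition 4.2

Write $\varepsilon=\varepsilon_N$. We may assume $\varepsilon<1$, since $Pw_\varphi\lesssim1$. For $\lambda>0$ and each of the $2d$ signed coordinate vectors $v$, put
$$\tau(z)=z+v\min\{\sqrt\lambda\,\langle z\rangle^{-a/2},\ \rho\langle z\rangle\},\qquad f^{\lambda,v}_\varphi(z)=\Delta_\varphi(z,\tau(z))\le g_\varphi(z).$$

*Testing.* Let $A=\max\{4B^2/\rho^2,\ d(3+2^{a-1}\beta)^2\}$, and suppose $w_\varphi(z)>A\lambda$. Then $\lambda<\rho^2\langle z\rangle^{a+2}$, so the minimum in $\tau(z)$ is its first entry. Choose $v$ with $v\cdot(T-\nabla\varphi)(z)\ge|(T-\nabla\varphi)(z)|/\sqrt d$. On the segment from $z$ to $\tau(z)$, the Hessian of $\varphi$ has norm at most $2^a\beta\langle z\rangle^a$. Taylor's formula gives
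$$f^{\lambda,v}_\varphi(z)\ge\sqrt{\lambda w_\varphi(z)/d}-2^{a-1}\beta\lambda>3\lambda .$$
Let $\zeta_{\lambda,v}$ be the supremum in Lemma 4.1 for the class $\{f^{\lambda,v}_\varphi:\varphi\in\mathcal F\}$. For all $\varphi\in\mathcal F$ we obtain
$$P(w_\varphi>A\lambda)\le\sum_vP(f^{\lambda,v}_\varphi>3\lambda)\le4d\,\mathbb P'_N(g_\varphi>\lambda)+\sum_v\zeta_{\lambda,v}.\tag{A.3}$$

*Counting.* The function $f^{\lambda,v}_\varphi$ is $\varphi-\varphi\circ\tau$ plus a term that does not depend on $\varphi$. Thus covers of $\mathcal F$ and $\mathcal F\circ\tau$ at radius $h\xi_{2N}$ combine into a cover of this class at radius $u=2h\xi_{2N}$. For $\lambda\ge\varepsilon$, take $h=\sqrt{\lambda\varepsilon}\ge\varepsilon$. Lemma 4.1, the bound $\mathbb E\xi_{2N}^2\lesssim1$ and (A.2) give
$$\mathbb E\zeta_{\lambda,v}\lesssim\frac{h^2}{\lambda^2}+\frac{\varepsilon^2}{h^2}=\frac{2\varepsilon}\lambda .$$

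*Integrating.* We have $Pw_\varphi/A=\int_0^\infty P(w_\varphi>A\lambda)\,d\lambda$. The range $\lambda<\varepsilon$ contributes at most $\varepsilon$. The range $\lambda>1/\varepsilon$ contributes at most $\varepsilon Pw_\varphi^2/A^2\lesssim\varepsilon$, by Markov's inequality. Using (A.3) in between,
$$\sup_\varphi\Big\{\frac{Pw_\varphi}A-4d\,\mathbb P'_Ng_\varphi\Big\}\le C\varepsilon+\sum_v\int_\varepsilon^{1/\varepsilon}\zeta_{\lambda,v}\,d\lambda .$$
The right side has mean $\lesssim\varepsilon\log_+(1/\varepsilon)\le r_N$. Take $c=1/(4dA)$. ∎

### A.3 Proof of Theorem 3.4

**Step 1: Reduction to two suprema.** With $c$ from Proposition 4.2, put
$$U=\sup_{\varphi\in\mathcal F}(\mathbb P_n-P)(\bar\varphi-\varphi),\qquad V=\sup_{\varphi\in\mathcal F}\big\{cPw_\varphi-\mathbb P'_Ng_\varphi+(\mathbb P'_N-P)(\varphi-\bar\varphi+G_{\bar\varphi})\big\}.$$
Since $g_{\hat\varphi}\le G_{\hat\varphi}$ and $PG_{\bar\varphi}=\ell$, inequality (2.1) rearranges to
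$$c\,Pw_{\hat\varphi}\le\ell+U+V.\tag{A.4}$$

The $(\alpha,a)$-convexity of $\bar\varphi$ gives $\bar\varphi(x)\ge\frac{\alpha|x|^{a+2}}{(a+1)(a+2)}-B|x|$. Hence $\bar\varphi^*(y)\lesssim\langle y\rangle^{\frac{a+2}{a+1}}$, and $G_{\bar\varphi}\lesssim\langle\cdot\rangle^{a+2}$ by (A.1). After absorbing the constant terms into the functions, each of $U$ and $V$ is therefore a supremum of empirical means over a class with envelope $F=C\langle\cdot\rangle^{a+2}$.

**Step 2: Expectations.** Apply (2.2) with $t=\varepsilon_n\xi_n$, and substitute $u=h\xi_n$. By (A.1), the integrand vanishes for $h\ge B$. The Cauchy–Schwarz inequality, Assumption 3.2 with $\tau=\mathrm{id}$, and (A.2) give
$$\mathbb E\sup_\varphi\pm(\mathbb P_n-P)\varphi\lesssim\varepsilon_n+\int_{\varepsilon_n}^{B\vee\varepsilon_n}\frac{\varepsilon_n}h\,dh\lesssim r_n .$$
The same holds for $\mathbb P'_N$. The fixed functions $\bar\varphi$ and $G_{\bar\varphi}$ contribute terms of mean zero. With Proposition 4.2, we get $\mathbb EU\lesssim r_n$ and $\mathbb EV\lesssim r_N$.

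**Step 3: Deviations.** We treat $U$; the argument for $V$ is identical. We use Yurinskii's martingale method (see Pinelis and Sakhanenko, 1985). Write $U-\mathbb EU=\sum_id_i$ as the sum of its Doob martingale differences.

Given $X_1,\dots,X_{i-1}$, we have $d_i=\psi(X_i)-P\psi$ for a function $\psi$ with $|\psi(x)-\psi(x')|\le(F(x)+F(x'))/n$. Let $X_i'$ be an independent copy of $X_i$. For convex $\Phi$, conditionally on the past,
$$\mathbb E\Phi(d_i)\le\mathbb E\Phi\big(\sigma_i|\psi(X_i)-\psi(X_i')|\big)\le\mathbb E\Phi\big(2\sigma_iF(X_i)/n\big).$$
The first inequality is Jensen's inequality together with symmetry. The second holds because $t\mapsto\Phi(t)+\Phi(-t)$ is convex and nondecreasing on $[0,\infty)$. Replacing $d_n,\dots,d_1$ in turn, with $\Phi$ a translate of $|\cdot|^p$, gives
$$\|U-\mathbb EU\|_p\le\frac2n\Big\|\sum_i\sigma_iF(X_i)\Big\|_p .$$

In case (ii), take $p=m/(a+2)$. Then (2.3) gives $\|U-\mathbb EU\|_p\lesssim n^{-1/2}$. By Markov's inequality, $U-\mathbb EU\lesssim n^{-1/2}\delta_1^{-1/p}$ with probability at least $1-\delta_1$.

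In case (i), take $p=L_1>2$. We may assume $p\le n$, since otherwise $s\ge1$ and the theorem is trivial. We have $\|F\|_{L^t(P)}\lesssim t^q$ for $t\ge2$. The logarithm of $(n/p)^{1/t}t^{q-1}$ is convex in $\log t$, so it is largest at $t=2$ or $t=p$. Since $n\ge\tilde n$ and $\tilde n^{1/p}\le e$, inequality (2.3) yields
$$\|U-\mathbb EU\|_p\lesssim\sqrt{p/n}+n^{1/p-1}p^q\lesssim\sqrt{L_1/\tilde n}+L_1^q/\tilde n .$$
By Markov's inequality, $U-\mathbb EU$ exceeds $e$ times this norm with probability at most $e^{-p}\le\delta_1$.

In both cases, (A.4), Step 2 and a union bound give $Pw_{\hat\varphi}\lesssim s$ with probability at least $1-\delta_1-\delta_2$. Independence of the two samples is not used.

**Step 4: Removing the weight.** On this event, (A.1) gives, for every $R>0$,
$$\mathcal E\lesssim R^as+P\big[\langle\cdot\rangle^{2a+2}\mathbf 1\{\langle\cdot\rangle>R\}\big].$$
In case (i), take $R=1+K(2\log_+(1/s))^{1/\theta}$. By Cauchy–Schwarz, the last term is $\lesssim P(\langle\cdot\rangle>R)^{1/2}\lesssim s$. In case (ii), the last term is $\lesssim R^{2a+2-m}$, and we take $R=s^{-1/(m-a-2)}$. ∎

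### A.4 Proof of Corollary 3.5

**(i).** Let $\omega(t)=t\log_+(1/t)^{a/\theta}$ and $\omega(0)=0$. This function is subadditive, because $\omega(t)/t$ is nonincreasing. Since also $\mathcal E\lesssim1$, it suffices to bound $1\wedge\omega$ at each of the five terms of $s$.

The first three terms give at most the three terms of (3.2). For example,
$$\omega\big(\tilde N^{-1/\gamma}L_2^{1+\gamma'/2}\big)\le\tilde N^{-1/\gamma}L_2^{1+\gamma'/2+a/\theta}.$$
The last two terms are handled alike, so consider $u=L_2^q/\tilde N$. If $\theta<2/5$, the condition on $\delta_2$ gives $u\lesssim\tilde N^{-1/2}$, and $u$ is absorbed by the third term of $s$. If $\theta\ge2/5$, use $1\wedge\omega(u)\lesssim\sqrt u=\tilde N^{-1/2}L_2^{q/2}$. This suffices because
$$\frac q2-\frac{a(a+1)}\theta=\frac{1-a/2-a^2}\theta\le\max\Big\{0,\frac52-a\Big\}\le\frac{a+2}{a+1}+\frac12 .$$

**(ii).** Take $\delta_1=n^{-k}$ and $\delta_2=N^{-k}$, and put $\chi=\frac12-\frac{(1+k)(a+2)}m>0$. Then $n^{-1/2}\delta_1^{-(a+2)/m}\le\tilde n^{-\chi}$, and likewise for $N$. Hence
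$$s\lesssim\ell+M^{-(\frac1\gamma\wedge\chi)}(\log M)^{1+\gamma'/2}.$$
Since $\kappa\le\frac{m-2a-2}{m-a-2}\le1$ and $\mathcal E\lesssim1$, we get $\mathcal E\lesssim s^\kappa$. Subadditivity of $t\mapsto t^\kappa$ gives (3.3). ∎

## Appendix B: Proofs for Section 3.2

### B.1 Proof of Proposition 3.7

**(i).** Take $\eta=a+2$, apply the hypothesis to $\tau_\#\mathbb P_n$, and use $\xi_n\ge1$.

**(ii).** We have $\langle\tau(x)\rangle\le2\langle x\rangle$. So a weighted uniform cover of $\mathcal F$ at radius $2^{-\eta}h$ gives an $L^2(\mathbb P_n)$-cover of $\mathcal F\circ\tau$ at radius $h\xi_n$. Also $H(2^{-\eta}h)\lesssim H(h)$.

**(iii).** Put $\eta=m/2$ and $\nu=\eta-a-2>0$. The functions $2^{-j(a+2)}\varphi(2^j\,\cdot)$, for $j\ge0$ and $\varphi\in\mathcal F$, form a bounded set in $C^2$ of the unit ball. By the Kolmogorov–Tikhomirov bound (van der Vaart and Wellner, 1996, Theorem 2.7.1), its sup-norm entropy at radius $t$ is $\lesssim t^{-d/2}$. This entropy vanishes for large $t$, so it is also $\lesssim t^{-\gamma}$ for all $t>0$.

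Hence $\mathcal F$ has a uniform cover on $\{|x|\le2^j\}$ with radius $h2^{j\eta}$ and log-cardinality $\lesssim(h2^{j\nu})^{-\gamma}$. Use the $j$th cover on the shell $2^{j-1}<|x|\le2^j$, and the zeroth on the unit ball. Together they give a weighted uniform cover with radius $2^\eta h$ and log-cardinality $\lesssim h^{-\gamma}$. Now apply (ii). ∎

### B.2 Proof of Proposition 3.8

**(i).** We construct candidates whose values almost agree on the support of $P$, while their gradients do not.

Choose $\mu>1/d$ and $\nu>0$ with $2\mu+\nu\le t$, and put $s_i=i^{-\mu}$ for $i\ge1$. Place disjoint balls $B(z_i,s_i)$ in a bounded set away from the origin. This is possible because the balls with $2^k\le i<2^{k+1}$ fit in a cube of side $O(2^{k/d-k\mu})$, and these sides are summable. Let $P=Q$ spread mass $p_i\propto i^{-1-\nu}$ uniformly on each half-ball
$$A_i=\{x:\ |x-z_i|<2^{-i-1}s_i,\ (x-z_i)_1<0\}.$$

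Take a smooth $\psi$, compactly supported in the open unit ball, with $\|\nabla^2\psi\|_{\rm op}\le\frac12$ and $\psi(x)=c_0x_1$ for $|x|\le\frac12$, where $0<c_0\le\frac14$. Define
$$b_i(x)=s_i^2\,\psi\Big(\frac{x-z_i}{s_i}\Big),\qquad\varphi_I(x)=\frac{|x|^2}2+\sum_{i\in I}b_i(x),\qquad\mathcal F=\{\varphi_I:I\text{ finite}\}.$$
All Hessians have eigenvalues in $[\frac12,\frac32]$. All candidates and their gradients vanish at $0$. Take $\bar\varphi=\varphi_0=\varphi_\emptyset$.

*Entropy.* On $A_i$ we have $-2^{-i}<b_i<0$. So the $2^k$ functions $\varphi_I$ with $I\subseteq\{1,\dots,k\}$ cover $\mathcal F$ uniformly on $\bigcup_iA_i$, at radius $2^{-k-1}$. The entropy in (3.1) is thus at most $\max\{0,\log(1/h)\}\le h^{-\gamma}$.

*Minimizers.* For $y\in A_j$, the point $x=y-\mathbf 1\{j\in I\}c_0s_je_1$ lies in $B(z_j,s_j/2)$ and solves $\nabla\varphi_I(x)=y$. By convexity it attains $\varphi_I^*(y)$. Therefore $\varphi_I^*(y)$ depends on $I$ only through whether $j\in I$. The empirical objective takes finitely many values, so minimizers exist.

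Call $i$ *forced* if $A_i$ contains an $X$-point and no $Y$-point. Adding a forced index to $I$ strictly lowers the objective. So every minimizer contains each forced index $i$, which contributes $c_0^2s_i^2p_i$ to $\mathcal E$.

*Loss.* Let $J=\lceil n^{1/(1+\nu)}\rceil$. For $J<i\le2J$ we have $p_i\asymp1/n$. For large $n$, each such $i$ is forced with probability
$$\big(1-(1-p_i)^n\big)(1-p_i)^n\ge2c_1,$$
where $c_1>0$ is a constant. The fraction of forced indices in this range lies in $[0,1]$ and has mean at least $2c_1$. It is therefore at least $c_1$ with probability at least $c_1$. On that event,
$$\mathcal E\gtrsim J\cdot J^{-2\mu}\cdot J^{-1-\nu}\ge n^{-t}.$$

**(ii).** Let $P=Q$ be symmetric on $\mathbb R$ with $P(|X|>t)=e^{-t^\theta}$, and put $v=\mathbb EX^2$. Take $\mathcal F=\{x^2/2,\ x^2/4\}$ and $\bar\varphi=\varphi_0=x^2/2$. The expected entropy is at most $\log2$ times the probability that $\|x^2/4\|_{L^2(\mathbb P_n)}\ge h$. This is $O(h^{-2})$, so (3.1) holds. Assumption 3.2 holds by Proposition 3.7(iii).

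The objective at $x^2/4$ minus the objective at $x^2/2$ equals $-\frac14\mathbb P_nx^2+\frac12\mathbb Q_ny^2$. This is negative when $X_1^2>4nv$ and $\mathbb Q_ny^2\le2v$. By independence and Markov's inequality, that event has probability at least
$$4\delta:=\tfrac12\exp\big(-(4nv)^{\theta/2}\big).$$
On it, $\mathcal E=v/4$. However, with $\delta_1=\delta_2=\delta$, the right side of (3.2) is $O(n^{-1/2+5\theta/4})$, which tends to zero when $\theta<2/5$. ∎
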